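\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
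\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bT}{\mathbf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Multi-Rees Algebras of Stable, Polymatroidal and Linear Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let each of $I_1,\ldots,I_r$ be a stable ideal with generators of arbitrary degrees, a polymatroidal ideal, or an ideal generated by arbitrary linear forms. We show that all products of these ideals are componentwise linear, and that their multi-Rees algebra is defined by the syzygies of the ideals and lifts of the equations of the special fiber. In particular, it is of fiber type when the ideals are equigenerated. Conversely, polymatroidal ideals are the only integrally closed equigenerated monomial ideals that can be combined in this way with strongly stable ideals in every order of the variables. When all the ideals are stable, we also determine a Gr\"obner basis, the regularity and the Poincar\'e series of the multi-Rees algebra from those of its special fiber.
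\end{abstract}

\maketitle

\section*{Introduction}

Let $I_1,\ldots,I_r$ be graded ideals of $S=\KK[x_1,\ldots,x_n]$, where $\KK$ is a field. All products of these ideals are recorded by the multi-Rees algebra
\[
\cR(I_1\oplus\cdots\oplus I_r)=\bigoplus_{a\in\NN^r} I_1^{a_1}\cdots I_r^{a_r}\,t_1^{a_1}\cdots t_r^{a_r}\subseteq S[t_1,\ldots,t_r].
\]
Their minimal generators are recorded by the special fiber $\cF(I_1\oplus\cdots\oplus I_r)=\cR(I_1\oplus\cdots\oplus I_r)\otimes_S\KK$. If each ideal is equigenerated, that is, generated in a single degree, then the multi-Rees algebra has two evident kinds of equations: the syzygies of the ideals and the equations of the special fiber. It is of \emph{fiber type} when no others are needed.

Herzog, Hibi and Vladoiu \cite{HHV} established this property for one equigenerated strongly stable ideal and, by a separate argument, for one polymatroidal ideal. Kara, Lin and Sosa Castillo \cite[Theorem 3.2]{KLS} proved it for any collection of equigenerated strongly stable ideals. They also showed that a Gr\"obner basis for the special fiber, together with linear binomials, is a Gr\"obner basis for the multi-Rees algebra. Their theorem is the starting point of this paper. Lin and Shen \cite{LS} extended it to collections of equigenerated monomial ideals with the strong $\ell$-exchange property, a condition that equigenerated stable ideals satisfy.

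Equigenerated strongly stable ideals, polymatroidal ideals and ideals of linear forms are three basic families within which all products have linear resolutions; see Conca and Herzog \cite{CH} and Bruns and Conca \cite{BC}. This property alone does not imply fiber type \cite[Example 2.6]{BCV}. Bruns and Conca \cite[Section 5]{BC} suggested that collections of polymatroidal ideals might nevertheless be of fiber type. There is reason for caution in passing from one family to a union of families, since multiplication by an ideal of two variables can destroy a linear resolution \cite[Example 2.1]{CH}.

Our first main result, Theorem \ref{thm:main}, shows that the three families can be combined freely, and it removes the restriction on degrees. We allow each $I_k$ to be either a stable ideal, with generators of any degrees, or an ideal obtained from a polymatroidal ideal by substituting arbitrary linear forms for its variables. Then every product is componentwise linear, and the multi-Rees algebra is defined by the syzygies of the $I_k$ and lifts of the equations of the special fiber. For equigenerated ideals this is the fiber type property. For monomial ideals, Corollary \ref{cor:weights} says exactly when no lifting is needed. The case without stable ideals, which includes the suggestion of Bruns and Conca, comes from an adaptation of arguments in \cite{CH,DS}. The main work lies in multiplying a stable ideal by products of linear forms in arbitrary position. We do this by removing one generator at a time, and we control each step with the filtration of Lemma \ref{lem:filtration}.

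Our second main result, Theorem \ref{thm:converse}, is a converse. Let $J$ be an equigenerated monomial ideal, and adjoin one variable to the ring. If $J$ forms a pair of fiber type with every equigenerated ideal that is strongly stable in some order of the variables, then the integral closure of $J$ is polymatroidal. Ideals with at most two Borel generators suffice for this test.

More can be said when all the ideals are stable. Theorem \ref{thm:GB} extends the Gr\"obner basis of \cite{KLS} to arbitrary degrees. Our third main result, Theorem \ref{thm:higher}, treats all homological degrees: the multi-Rees algebra and its special fiber have the same regularity, and a closed formula gives the Poincar\'e series of the former in terms of that of the latter. In particular, in the equigenerated case one of them is Koszul if and only if the other is. The implication from the fiber to the multi-Rees algebra in \cite{KLS} requires a quadratic Gr\"obner basis.

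Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:linear} treats polymatroidal ideals in linear forms. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:limits} contains examples showing its limits, followed by the converse. Section \ref{sec:stable} is devoted to collections of stable ideals.

\section{Preliminaries}\label{sec:prelim}

Let $\fm=(x_1,\ldots,x_n)$. For a subspace $V\subseteq S_1$, we write $\KK[V]$ for the subring and $(V)$ for the ideal that it generates. For a graded ideal $\fa$, we write $\fa_{\langle d\rangle}$ for the ideal generated by $\fa_d$. The ideal $\fa$ is \emph{componentwise linear} if $\reg\fa_{\langle d\rangle}\le d$ for all $d$. The zero module has regularity $-\infty$.

Let $M$ be a finitely generated graded $S$-module. If $\reg M\le e$, then $H^0_\fm(M)$ vanishes in degrees $>e$ and $H^1_\fm(M)$ vanishes in degrees $\ge e$. In particular, for $n\ge1$, an ideal $\fa$ of regularity at most $e$ agrees with its saturation $\fa^\sat$ in degrees $\ge e$. If $z$ is a linear form such that $0:_Mz$ has finite length, then by \cite[Proposition 1.2]{CH}
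\begin{equation}\label{eq:section}
\reg M=\max\bigl\{\reg M/zM,\ \sup\{j:H^0_\fm(M)_j\ne0\}\bigr\}.
\end{equation}

\begin{definition}\label{def:rees}
Let $I_1,\ldots,I_r$ be nonzero proper graded ideals, with multi-Rees algebra $\cR$ and special fiber $\cF$. Put $I^a=I_1^{a_1}\cdots I_r^{a_r}$. Choose a minimal homogeneous generating set $G(I_k)$ of each $I_k$, consisting of monomials if $I_k$ is a monomial ideal. Let $\bT$ be the set of variables $T_{k,u}$ with $u\in G(I_k)$. We denote by $\cL$ the kernel of
\[
S[\bT]\longrightarrow\cR,\qquad T_{k,u}\longmapsto ut_k,
\]
and by $\cL_1$ its part of $\bT$-degree one. The image $\cK$ of $\cL$ in $\KK[\bT]=S[\bT]/\fm S[\bT]$ is the defining ideal of $\cF$. We say that $\cR$ is of \emph{fiber type} if $\cL$ is generated by $\cL_1$ and $\cL\cap\KK[\bT]$.

We grade $S[\bT]$ by $\NN\times\NN^r$, with $\deg x_i=(1,0)$ and $\deg T_{k,u}=(\deg u,\eps_k)$, where $\eps_k$ is a unit vector. A \emph{lift} of a homogeneous element $g\in\cK$ is a homogeneous element of $\cL$ with image $g$.
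\end{definition}

For a monomial $u$, let $\max(u)$ and $\min(u)$ be the largest and the smallest index of a variable dividing $u$. We set $\max(1)=0$ and $\min(1)=\infty$.

\begin{definition}
A monomial ideal $I$ is \emph{stable} if $x_iu/x_{\max(u)}\in I$ for all monomials $u\in I$ and all $i<\max(u)$. It is \emph{strongly stable} if $x_iu/x_j\in I$ whenever $u\in I$, $x_j\mid u$ and $i<j$. The smallest strongly stable ideal containing $u_1,\ldots,u_g$ is denoted by $\cB(u_1,\ldots,u_g)$, and is said to have at most $g$ \emph{Borel generators}.
\end{definition}

Stability can be checked on minimal generators, and every monomial of a stable ideal $I$ has a unique expression
\begin{equation}\label{eq:EK}
uw\qquad\text{with } u\in G(I)\text{ and }\max(u)\le\min(w);
\end{equation}
see \cite[Section 1]{EK}. Products of stable ideals are stable, and so are the ideals $I_{\langle d\rangle}$.

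\begin{definition}
Let $E$ be a finite set. A nonzero monomial ideal $J\subseteq\KK[y_i:i\in E]$ generated in one degree $e$ is \emph{polymatroidal} if the exponent vectors of its minimal generators, called its \emph{bases}, have the following property. If $v,v'$ are bases and $v_i>v'_i$, then $v-\eps_i+\eps_j$ is a base for some $j$ with $v_j<v'_j$.
\end{definition}

We use the following standard facts, for which we refer to \cite{HH}. Write $v(A)=\sum_{i\in A}v_i$.

\begin{enumerate}
\item[(P1)] If $v,v'$ are bases and $v_i<v'_i$, then $v+\eps_i-\eps_j$ is a base for some $j\ne i$. Hence, if $y_i$ divides a minimal generator of $J$, then $J:y_i$ is the polymatroidal ideal whose bases are the vectors $v-\eps_i$ with $v$ a base of $J$ and $v_i>0$.

\item[(P2)] The sets of bases are exactly the sets
\[
\{v\in\NN^E: v(E)=f(E),\ v(A)\ge f(A)\text{ for all }A\subseteq E\},
\]
where $f\colon2^E\to\NN$ satisfies $f(\emptyset)=0$ and $f(A)+f(B)\le f(A\cap B)+f(A\cup B)$. (The usual rank function is $A\mapsto f(E)-f(E\setminus A)$.) A vertex $v$ of the convex hull of the bases is obtained by ordering $E$ and requiring $v(A)=f(A)$ for all initial segments $A$, and every vertex arises in this way.
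\end{enumerate}

The ideal $J$ attached to $f$ equals $\bigcap_{A\ne\emptyset}(y_i:i\in A)^{f(A)}$. Indeed, let $y^v$ be a minimal generator of this intersection. The sets $A$ with $v(A)=f(A)$ cover the support of $v$ and are closed under unions, and $f$ is monotone. Therefore $v(E)=f(E)$.

For $A\subseteq E$, let $J_A$ be the polymatroidal ideal on $A$ attached to the restriction of $f$. It arises from $J$ by setting $y_i=1$ for $i\notin A$. Let $J^A$ be the polymatroidal ideal on $E\setminus A$ attached to $C\mapsto f(A\cup C)-f(A)$. Their degrees are $f(A)$ and $e-f(A)$. The inequality in (P2) and the definitions give
\begin{equation}\label{eq:minors}
J_AJ^A\subseteq J,\qquad (J_B)_A=J_A,\qquad (J_B)^A=(J^A)_{B\setminus A}\qquad\text{for }A\subseteq B\subseteq E.
\end{equation}

\begin{definition}
Let $J$ be polymatroidal of degree $e$, and let $\ell=(\ell_i)_{i\in E}$ be any list of linear forms of $S$. We write $J(\ell)$ for the ideal of $S$ generated by the products $\ell^v=\prod_i\ell_i^{v_i}$, where $v$ ranges over the bases. Such an ideal is called \emph{linearly polymatroidal of degree $e$}.
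\end{definition}

Polymatroidal ideals of $S$ and ideals generated by linear forms are linearly polymatroidal. The class is closed under products, because the product of polymatroidal ideals in disjoint sets of variables is polymatroidal.

\section{Syzygies of Polymatroidal Ideals in Linear Forms}\label{sec:linear}

In this section, we bound the regularity of a linearly polymatroidal ideal and describe its syzygies. Both statements are used in the proof of the main theorem.

\begin{notation}
If $\fa$ is generated in degree $d$, we put $\Syz(\fa)=\ker(S\otimes_\KK\fa_d\to\fa)$. If $\fb$ is generated in degree $e$, then $\fb_e\cdot\Syz(\fa)$ denotes the submodule of $\Syz(\fa\fb)$ obtained by multiplying the second tensor factor by elements of $\fb_e$. For any two ideals we put
\[
\Theta(\fa,\fb)=\ker(\fa\otimes_S\fb\to\fa\fb)\cong\Tor_1^S(S/\fa,\fb).
\]
\end{notation}

\begin{observation}\label{obs:product}
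Let $\fa$ and $\fb$ be generated in degrees $d$ and $e$. The module $\fa\otimes_S\fb$ is the quotient of $S\otimes\fa_d\otimes\fb_e$ by the syzygies of the two factors. Dividing further by the submodule generated by $\Theta(\fa,\fb)_{d+e}$ replaces $\fa_d\otimes\fb_e$ with $(\fa\fb)_{d+e}$. Hence $\Theta(\fa,\fb)$ is generated in degree $d+e$ if and only if
\[
\Syz(\fa\fb)=\fb_e\cdot\Syz(\fa)+\fa_d\cdot\Syz(\fb).
\]
\end{observation}

For products of ideals of linear forms, part (a) below is the theorem of Conca and Herzog \cite[Theorem 3.1]{CH}. In general it is an instance of the approximation method of Derksen and Sidman \cite{DS}; see also \cite{BTX} and the related vanishing theorems in \cite{EFL}. We include the argument because part (b) builds on it.

\begin{proposition}\label{prop:linear}
Let $Q=J(\ell)$ be linearly polymatroidal of degree $e$.
\begin{enumerate}[(a)]
\item We have $\reg Q\le e$.
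\item The module $\Syz(Q)$ is generated by the exchange syzygies $\ell_i\otimes\ell^v-\ell_j\otimes\ell^{v'}$, where $v,v'$ are bases with $v+\eps_i=v'+\eps_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\KK$ is infinite and that every $y_i$ divides a minimal generator of $J$. We use induction on $n+e$, the cases $n=0$ and $e=0$ being trivial. If the $\ell_i$ do not span $S_1$, then $Q$ is extended from a polynomial ring in fewer variables and we are done. So assume that they span $S_1$.

Put $Q^{(i)}=(J:y_i)(\ell)$. By (P1) it is linearly polymatroidal of degree $e-1$, and $\ell_iQ^{(i)}\subseteq Q\subseteq Q^{(i)}$. By induction $Q^{(i)}$ agrees with its saturation in degrees $\ge e-1$. Thus
\begin{equation}\label{eq:sandwich}
(Q^\sat)_{\ge e-1}\subseteq Q^{(i)}\ \text{ for all }i,\qquad\text{and so}\qquad \fm\,(Q^\sat)_{\ge e-1}\subseteq Q.
\end{equation}
Choose a linear form $z\ne0$ with $Q^\sat:z=Q^\sat$. Let bars denote images in $\bar S=S/(z)$. The induction hypothesis applies to $\bar Q=J(\bar\ell)$.

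(a) Let $h\in Q^\sat$ be a form of degree at least $e$. Then $\bar h\in\bar Q$, by induction if $n\ge2$ and trivially if $n=1$. Write $h=q+zg$ with $q\in Q$. Then $g\in(Q^\sat)_{\ge e-1}$, so $h\in Q$ by \eqref{eq:sandwich}. Hence $H^0_\fm(S/Q)$ vanishes in degrees $\ge e$. Since $\reg\bar S/\bar Q\le e-1$, formula \eqref{eq:section} gives $\reg S/Q\le e-1$.

(b) Let $M$ be the quotient of $S\otimes Q_e$ by the exchange syzygies. We must show that the natural surjection $\pi\colon M\to Q$ is injective. It is so in degree $e$.

Multiplication of the second tensor factor by $\ell_i$ takes exchange syzygies of $Q^{(i)}$ to exchange syzygies of $Q$. By induction it therefore defines an $S$-linear map
\[
\lambda_i\colon Q^{(i)}\to M,\qquad \lambda_i(g)=1\otimes\ell_ig\quad\text{for } \deg g=e-1.
\]
We claim that $\lambda_i\pi$ is multiplication by $\ell_i$. It suffices to evaluate on $1\otimes\ell^v$ for a base $v$. If $v_i>0$, then $\lambda_i(\ell^v)=\ell_i\lambda_i(\ell^{v-\eps_i})=\ell_i\otimes\ell^v$. If $v_i=0$, then (P1) gives a base $v'=v+\eps_i-\eps_j$ with $j\neq i$, and
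\[
\lambda_i(\ell^v)=\ell_j\lambda_i(\ell^{v'-\eps_i})=\ell_j\otimes\ell^{v'}=\ell_i\otimes\ell^v.
\]
This proves the claim. In particular, $\fm\ker\pi=0$.

Let $g\in(Q^\sat)_{e-1}$. By \eqref{eq:sandwich} and the claim, we have in $M$
\[
\ell_i\otimes\ell_jg=\lambda_i(\ell_jg)=\ell_j\lambda_i(g)=\ell_j\otimes\ell_ig.
\]
By bilinearity, $x\otimes zg=z\otimes xg$ for all $x\in S_1$. Every element of $W=Q_e\cap(z)$ has the form $zg$ with such a $g$. So the image of $\fm\otimes W$ in $M$ lies in $zM$.

Now let $\xi\in\ker\pi$ be homogeneous of degree greater than $e$. The quotient of $M/zM$ by the image of $S\otimes W$ is the analogue of $M$ for $\bar Q$, and $\xi$ vanishes there by induction. Hence $\xi=z\eta$ for some $\eta\in M$. Since $Q$ is torsion-free, $\eta\in\ker\pi$. Thus $\xi\in\fm\ker\pi=0$.
\end{proof}

\begin{corollary}\label{cor:products}
Let $Q$ be a product of linearly polymatroidal ideals. Then $\Syz(Q)$ is generated by linear syzygies of the individual factors, each multiplied by generators of the remaining factors. In particular, if $Q$ has degree $e$ and $V\subseteq S_1$, then $\Theta((V),Q)$ is generated in degree $e+1$. Moreover, $\reg Q/VQ\le e$.
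\end{corollary}

\begin{proof}
Write the factors using disjoint sets of variables $y_i$. An exchange between two bases of the product then takes place within a single factor, so the first assertion follows from Proposition \ref{prop:linear}(b). The second follows from Observation \ref{obs:product}. The last follows from $\reg Q\le e$ and $\reg VQ\le e+1$.
\end{proof}

\section{Mixed Collections and their Multi-Rees Algebras}\label{sec:main}

The theorem of Kara, Lin and Sosa Castillo gives fiber type for equigenerated strongly stable ideals. We now state our extension. Its proof rests on three lemmas, which follow it.

\begin{theorem}\label{thm:main}
Let $I_1,\ldots,I_r$ be nonzero proper ideals of $S$, each of which is stable or linearly polymatroidal.
\begin{enumerate}[(a)]
\item Every product $I_1^{a_1}\cdots I_r^{a_r}$ is componentwise linear.
\item The ideal $\cL$ is minimally generated by a minimal homogeneous generating set of the $S$-module $\cL_1$ together with arbitrary lifts of a minimal homogeneous generating set of $\cK$.
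\item If every $I_k$ is equigenerated, then $\cR(I_1\oplus\cdots\oplus I_r)$ is of fiber type and all products have linear resolutions.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A product has the form $IQ$, where $I$ is stable and $Q$ is linearly polymatroidal of some degree $e$. Either factor may be $S$. Since $(IQ)_{\langle d+e\rangle}=I_{\langle d\rangle}Q$, the assertion follows from Lemma \ref{lem:product}.

(b) Tensoring $0\to\cL\to S[\bT]\to\cR\to0$ with $\KK$ over $S$ gives an exact sequence of $\KK[\bT]$-modules
\[
0\longrightarrow\Tor_1^S(\cR,\KK)\longrightarrow\cL/\fm\cL\longrightarrow\cK\longrightarrow0.
\]
By Lemma \ref{lem:tor}, the first module is generated in $\bT$-degree one. Hence $\cL/(\fm,\bT)\cL\to\cK/(\bT)\cK$ is an isomorphism in $\bT$-degrees at least two. In $\bT$-degree one, the source is $\cL_1/\fm\cL_1$ and the target is zero. Now apply Nakayama's lemma.

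(c) In this case $\cL$ is also homogeneous with respect to the degree in $x_1,\ldots,x_n$ alone. Thus $\cK\subseteq\cL$, and each homogeneous element of $\cK$ is its own lift. The products are equigenerated, so they have linear resolutions by (a).
\end{proof}

The first lemma measures what happens to $\fb Q$ when a single generator $g$ is added to $\fb$.

\begin{lemma}\label{lem:filtration}
Let $V\subseteq S_1$ be a nonzero subspace, let $\fb$ be a graded ideal of $\KK[V]$, and let $g\in\KK[V]$ be a form with $Vg\subseteq\fb$. Let $Q=J(\ell)\subseteq S$ be linearly polymatroidal of degree $e$. Then the module
\[
N=\bigl(Q\cap(\fb Q:g)\bigr)/VQ
\]
has regularity at most $e$.
\end{lemma}

\begin{proof}
We may assume that $\KK$ is algebraically closed. We filter $N$ by support and identify the factors.

\smallskip
\textbf{Step 1:} \emph{Localization.}
Call a subspace $X\subseteq S_1$ a \emph{flat} if it is spanned by $V$ and some of the $\ell_i$. For a flat $X$, put $\fp_X=(X)$ and $E_X=\{i:\ell_i\in X\}$. Consider the ideals
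\[
Q_X=J_{E_X}(\ell)\subseteq\KK[X]\qquad\text{and}\qquad Q^X=J^{E_X}(\ell)\subseteq S.
\]
Denote their degrees by $e_X$ and $e-e_X$. Let $N_X$ be the $\KK[X]$-module defined like $N$, with $Q_X$ in place of $Q$.

Let $\fp$ be a graded prime containing $V$, and let $Y$ be the flat spanned by $V$ and the $\ell_i$ in $\fp$. The other $\ell_i$ are units in $S_\fp$, so $QS_\fp=Q_YS_\fp$. By flatness,
\begin{equation}\label{eq:local}
N_\fp=N_Y\otimes_{\KK[Y]}S_\fp.
\end{equation}
The associated primes of $N_Y\otimes S$ are extended from graded primes of $\KK[Y]$, so they lie in $\fp_Y\subseteq\fp$. As $VN=0$, it follows that every associated prime of $N$ equals $\fp_X$ for some flat $X$.

\smallskip
\textbf{Step 2:} \emph{Two modules attached to a flat.}
Let $\Sigma_X$ be the largest submodule of finite length of $N_X$. It is contained in $Q_X/VQ_X$, which has regularity at most $e_X$ by Corollary \ref{cor:products}. Hence $\Sigma_X$ is concentrated in degree $e_X$ and is killed by $X$. By \eqref{eq:local}, the $\fp_X$-torsion of $N_{\fp_X}$ is $\Sigma_X\otimes_\KK\kappa_X$, where $\kappa_X$ is the fraction field of $S/\fp_X$. Let $\bar Q^X$ be the image of $Q^X$ in $S/\fp_X$, and set
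\[
G_X=\operatorname{im}(N\to N_{\fp_X})\cap(\Sigma_X\otimes_\KK\kappa_X),\qquad G'_X=\Sigma_X\otimes_\KK\bar Q^X.
\]
Thus $G_X$ is the $\fp_X$-torsion of a graded quotient of $N$. The module $G'_X$ is a direct sum of copies of $\bar Q^X(-e_X)$. Proposition \ref{prop:linear}(a), applied in $S/\fp_X$, gives $\reg G'_X\le e$.

By \eqref{eq:minors} we have $Q_XQ^X\subseteq Q$. So multiplication defines a map
\begin{equation}\label{eq:mult}
\Sigma_X\otimes_\KK Q^X\longrightarrow N.
\end{equation}
Its image is killed by $X$ and maps onto $G'_X$ in $N_{\fp_X}$. In particular, $G'_X\subseteq G_X$.

\smallskip
\textbf{Step 3:} \emph{We have $G_X=G'_X$ for every flat $X$.}
We use induction on $n$. If $X=S_1$, then $\bar Q^X=\KK=\kappa_X$ and the equality is clear. This covers $n=1$.

Suppose $X\ne S_1$. Let $\fp\supseteq\fp_X$ be the ideal of a closed point of $\mathbb P^{n-1}$, and let $Y$ be as in Step 1. Then $X\subseteq Y\ne S_1$. Put $\fq=X\KK[Y]$, and let $C$ be the image of $N_Y$ in $(N_Y)_\fq$. The subspace $X$ is also a flat for $Q_Y\subseteq\KK[Y]$, with the same module $\Sigma_X$ by \eqref{eq:minors}. By induction, the $\fq$-torsion of $C$ is the tensor product of $\Sigma_X$ with the image of $(J_{E_Y})^{E_X}(\ell)$ in $\KK[Y]/\fq$.

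The associated primes of $C$ lie in $\fq$, so those of $C\otimes S$ lie in $\fp_X$. Therefore $C\otimes S_\fp$ embeds in $C\otimes S_{\fp_X}=N_{\fp_X}$, and by \eqref{eq:local} it is the image of $N_\fp$. Torsion commutes with flat base change. Moreover, $(J_{E_Y})^{E_X}(\ell)S_\fp=Q^XS_\fp$ by \eqref{eq:minors}. We conclude that $(G_X)_\fp=(G'_X)_\fp$.

Since this holds for all such $\fp$, the module $G_X/G'_X$ has finite length. We have $H^0_\fm(G_X)=0$, because $G_X$ lies in a $\kappa_X$-vector space and $\fp_X\ne\fm$. So $G_X/G'_X$ embeds in $H^1_\fm(G'_X)$, which vanishes in degrees $\ge e$. But $G_X$ is a subquotient of $Q$, so it vanishes in degrees $<e$. Hence $G_X=G'_X$.

\smallskip
\textbf{Step 4:} \emph{The filtration.}
List the flats as $X_1,\ldots,X_p$ with nonincreasing dimensions. Let $D_k$ be the submodule of elements of $N$ that vanish in $N_{\fp_{X_j}}$ for all $j>k$. Then $D_p=N$, and $D_0=0$ by Step 1. The factor $D_k/D_{k-1}$ is the image of $D_k$ in $N_{\fp_{X_k}}$.

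The associated primes of $D_k$ are among $\fp_{X_1},\ldots,\fp_{X_k}$, and only the last of these is contained in $\fp_{X_k}$. So the image of $D_k$ is $\fp_{X_k}$-torsion, and it lies in $G_{X_k}$. On the other hand, $X_k\not\subseteq X_j$ for $j>k$, so $D_k$ contains every element killed by $X_k$. In particular, it contains the image of \eqref{eq:mult} for $X=X_k$. Thus
\[
G'_{X_k}\subseteq D_k/D_{k-1}\subseteq G_{X_k}.
\]
By Steps 2 and 3, every factor has regularity at most $e$. The same then holds for $N$.
\end{proof}

We next pass from $S$ to a stable ideal through steps of this kind. The chain that we use refines the sequential chain of Herzog, Popescu and Vladoiu \cite{HPV}.

\begin{lemma}\label{lem:product}
Let $I$ be a stable ideal generated in degree $d$, and let $Q$ be linearly polymatroidal of degree $e$. Then $\reg IQ\le d+e$ and
\[
\Syz(IQ)=Q_e\cdot\Syz(I)+I_d\cdot\Syz(Q).
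\]
\end{lemma}

\begin{proof}
We may assume $I\ne0$. For $0\le c\le n$, let $I^{[c]}\subseteq\KK[x_1,\ldots,x_c]$ arise from $I$ by setting $x_{c+1}=\cdots=x_n=1$. Then $I^{[0]}=\KK$, $I^{[n]}=I$, and
\[
I^{[c]}\subseteq I^{[c-1]}\KK[x_1,\ldots,x_c].
\]
This inclusion is an equality in degrees $\ge d$. Indeed, let $u$ be a monomial of the larger ideal with $\deg u\ge d$. Then $uw\in I$ for a monomial $w$ in $x_c,\ldots,x_n$. By \eqref{eq:EK}, the product of the $d$ variables of smallest index in $uw$, counted with multiplicity, belongs to $I$. This product divides $u$.

Take graded composition series of these $n$ quotients of finite length, and extend them to $S$. We obtain a descending chain of ideals from $S$ to $I$. Any two consecutive members have the form
\[
\fa=(\fb,g)S\supset\fa'=\fb S,
\]
where $V=\langle x_1,\ldots,x_c\rangle$, $\fb$ and $g$ are as in Lemma \ref{lem:filtration}, $g\notin\fb$, and $k=\deg g\le d-1$. We show along the chain that $\reg Q/\fa Q\le d+e-1$ and that $\Theta(\fa,Q)$ is generated in degrees $\le d+e$. Both modules vanish for $\fa=S$.

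Assume both statements for $\fa$. Tensor the exact sequence
\[
0\longrightarrow (S/(V))(-k)\xrightarrow{\ g\ }S/\fa'\longrightarrow S/\fa\longrightarrow0
\]
with $Q$. The kernel of the resulting map $(Q/VQ)(-k)\to Q/\fa'Q$ is $N(-k)$, with $N$ as in Lemma \ref{lem:filtration}. So the long exact sequence of $\Tor$ yields exact sequences
\begin{gather}
0\to N(-k)\to(Q/VQ)(-k)\to Q/\fa'Q\to Q/\fa Q\to0,\label{eq:first}\\
\Theta((V),Q)(-k)\to\Theta(\fa',Q)\to\Theta(\fa,Q)\to N(-k)\to0.\label{eq:second}
\end{gather}
By Lemma \ref{lem:filtration} and Corollary \ref{cor:products}, the first two modules in \eqref{eq:first} have regularity at most $e+k\le d+e-1$. Hence $\reg Q/\fa'Q\le d+e-1$.

The relations of $N(-k)$ are generated in degrees at most $e+k+1\le d+e$. So the kernel of $\Theta(\fa,Q)\to N(-k)$ is generated in degrees $\le d+e$. The first module in \eqref{eq:second} is generated in degree $e+k+1$ by Corollary \ref{cor:products}. Hence $\Theta(\fa',Q)$ is generated in degrees $\le d+e$.

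At the end of the chain we have $\reg Q/IQ\le d+e-1$, which gives $\reg IQ\le d+e$. The module $\Theta(I,Q)\subseteq I\otimes Q$ vanishes below degree $d+e$, so it is generated in that degree. Observation \ref{obs:product} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tor}
Under the hypotheses of Theorem \ref{thm:main}, the $\KK[\bT]$-module $\Tor_1^S(\cR,\KK)=\bigoplus_a\Tor_1^S(I^a,\KK)$ is generated in $\bT$-degree one.
\end{lemma}

\begin{proof}
For any graded ideal $\fa$, the Koszul complex on $x_1,\ldots,x_n$ presents $\Tor_1^S(\fa,\KK)_{d+1}$ as a quotient of the space of cycles
\[
Z_d(\fa)=\ker(S_1\otimes\fa_d\to S_{d+1})=\Syz(\fa_{\langle d\rangle})_{d+1}.
\]
The algebra $\cR$ acts by multiplication on the second tensor factor. Fix a product of members of the collection, with repetitions allowed. Call a cycle \emph{decomposable} if it is a cycle of one factor multiplied by a form in the product of the other factors. We must show that the classes of decomposable cycles span $\Tor_1$.

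Let $I$ be the product of the stable factors, and let $Q$ be the product of the remaining ones, of degree $e$. By Corollary \ref{cor:products}, the space $Z_e(Q)$ is spanned by decomposable cycles. If there is no stable factor we are done, since $\Tor_1^S(Q,\KK)$ is concentrated in degree $e+1$.

Otherwise, Lemma \ref{lem:product} applied to $I_{\langle d\rangle}$ gives
\[
Z_{d+e}(IQ)=Q_e\cdot Z_d(I)+I_d\cdot Z_e(Q)
\]
for every $d$. It remains to treat $Z_d(I)$. This space is spanned by the cycles
\[
x_i\otimes u-x_{\max(u)}\otimes\frac{x_iu}{x_{\max(u)}},\qquad u\in I_d\text{ a monomial},\quad i<\max(u).
\]
Indeed, modulo these cycles each $x_i\otimes u$ equals $x_{\max(\mu)}\otimes\mu/x_{\max(\mu)}$, which depends only on $\mu=x_iu$. Write $u=u_1\cdots u_q$, where $u_j$ is a monomial in the $j$th stable factor, and choose $j$ with $\max(u_j)=\max(u)$. The displayed cycle is $u/u_j$ times the corresponding cycle for $u_j$. So it is decomposable.
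\end{proof}

For monomial ideals we can say precisely when the lifts can be dispensed with.

\begin{corollary}\label{cor:weights}
Let each $I_k$ be a stable or polymatroidal ideal of $S$. Then $\cR(I_1\oplus\cdots\oplus I_r)$ is of fiber type if and only if the variables can be given positive weights for which every $I_k$ is generated in a single weighted degree.
\end{corollary}

\begin{proof}
Suppose such weights exist, and give the variables $\bT$ weight zero. Then $\cL$ is homogeneous, so $\cK\subseteq\cL$, and Theorem \ref{thm:main}(b) applies.

Suppose they do not exist. Let $W\subseteq\mathbb Q^n$ be spanned by the differences of exponent vectors of two minimal generators of the same $I_k$. Then $W^\perp$ contains no strictly positive vector. By Stiemke's theorem of the alternative, $W$ contains a nonzero nonnegative vector. Clearing denominators gives a binomial $\bT^\alpha-w\bT^\beta\in\cL$ with a monomial $w\ne1$ of $S$. Thus $\bT^\alpha\in\cK$, although $\bT^\alpha\notin\cL$. As $\cL_1\subseteq\fm S[\bT]$, fiber type would force $\cK=\cL\cap\KK[\bT]$.
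\end{proof}

\begin{example}
The strongly stable ideal $(x_1^2,x_1x_2^2,x_2^4)$ is of fiber type, by the weights $(2,1)$. The strongly stable ideal $(x_1^2,x_1x_2,x_2^3)$ is not. Numbering its generators in the order written, we find the equation $T_1T_3$ of the special fiber, with lift $T_1T_3-x_2T_2^2$.
\end{example}

\section{Collections That Are Not of Fiber Type}\label{sec:limits}

In this section, we examine how far the hypotheses of Theorem \ref{thm:main} can be relaxed. The examples all use one test. Suppose that a monomial of $\cR$ is the image of exactly two monomials of $S[\bT]$, and that these are coprime. Then their difference is a minimal generator of $\cL$. If it involves some $x_i$ and has $\bT$-degree at least two, then $\cR$ is not of fiber type.

\begin{example}
The stable ideals must share an order of the variables. Let
\[
I_1=(x_1^2,x_1x_2,x_2^2,x_1x_3),\qquad I_2=(x_1^2,x_1x_2,x_2^2,x_1x_4).
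\]
The first is strongly stable, and the second becomes so when $x_3$ and $x_4$ are exchanged. The only two factorizations of $x_1x_2^2x_3x_4t_1t_2$ are
\[
x_4\,(x_1x_3t_1)(x_2^2t_2)=x_3\,(x_2^2t_1)(x_1x_4t_2).
\]
\end{example}

\begin{example}
The theorem fails for squarefree strongly stable ideals. Let $I_1=(x_1x_2,x_1x_3,x_1x_4,x_2x_3)$. Let $I_2$ be generated by $x_2x_3x_4$ and the squarefree cubics in $x_1,\ldots,x_5$ that are divisible by $x_1$. In a factorization of $x_1x_2x_3x_4^2x_5t_1t_2$, one of the two generators must avoid $x_1$. This leaves only
\[
x_4\,(x_2x_3t_1)(x_1x_4x_5t_2)=x_5\,(x_1x_4t_1)(x_2x_3x_4t_2).
\]
\end{example}

\begin{example}
The theorem fails for Borel-fixed ideals in characteristic $p>0$. For $I_1=(x_1,x_2)$ and $I_2=(x_1^p,x_2^p)$, the only two factorizations of $x_1^px_2^pt_1^{p-1}t_2$ are
\[
x_1\,(x_1t_1)^{p-1}(x_2^pt_2)=x_2\,(x_2t_1)^{p-1}(x_1^pt_2).
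\]
\end{example}

The next theorem shows that the polymatroidal hypothesis is forced up to integral closure. Its last step is the greedy characterization of polymatroids, which for matroids goes back to Gale \cite{Gale}.

\begin{theorem}\label{thm:converse}
Let $J\subset S$ be a nonzero proper equigenerated monomial ideal, and let $z$ be a new variable. Consider the following condition.
\begin{enumerate}
\item[$(*)$] For every order of $x_1,\ldots,x_n,z$, and every equigenerated ideal $I\subset S[z]$ that is strongly stable with at most two Borel generators in that order, $\cR(I\oplus JS[z])$ is of fiber type.
\end{enumerate}
If $(*)$ holds, then the integral closure of $J$ is polymatroidal. In particular, if $J$ is integrally closed, for instance squarefree, then $(*)$ holds if and only if $J$ is polymatroidal.
\end{theorem}

\begin{proof}
Polymatroidal ideals satisfy $(*)$ by Theorem \ref{thm:main}. Assume $(*)$, and let $\mathcal V$ be the set of exponent vectors of $G(J)$. Write $[i]=\{1,\ldots,i\}$.

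We claim that for every order of the variables of $S$, one vector of $\mathcal V$ minimizes the sums over all initial segments simultaneously. After relabeling, the order is $x_1,\ldots,x_n$. Choose $v\in\mathcal V$ with $(v_n,\ldots,v_1)$ lexicographically largest. Partially order $\mathcal V$ by comparing the sums over $[1],\ldots,[n]$ componentwise. If $v$ is not the least element, there is a minimal element $v'\ne v$. Let $j$ be the largest index at which $v$ and $v'$ differ, so that $v_j>v'_j$. Put
\[
w=\lcm(x^v,x^{v'}),\qquad u=\frac{w}{x^v},\qquad u'=\frac{z\,w}{x_jx^{v'}}.
\]
Then $u\in\KK[x_1,\ldots,x_{j-1}]$ and $u'\in\KK[x_1,\ldots,x_j,z]$ have the same positive degree. Order the variables as $x_1,\ldots,x_{j-1},z,x_j,\ldots,x_n$, and let $I=\cB(u,u')=\cB(u)+\cB(u')$. We have two factorizations
\[
z\,(ut_1)(x^vt_2)=x_j\,(u't_1)(x^{v'}t_2)
\]
of $zwt_1t_2$. Every factorization of this monomial consists of one variable, one generator of $I$ and one generator of $J$.

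By $(*)$, the two factorizations are connected by moves given by binomials of $\cL\cap\KK[\bT]$ and binomials of $\cL_1$. Moves of the first kind keep the variable. A syzygy of $J$ cannot remove $z$, since $z$ divides no generator of $J$. So the first move that changes the variable comes from an equation
\[
zu_1=x_lu_2,\qquad\text{where } u_1,u_2\in G(I)\text{ and } u_1x^{v''}=w\text{ for some }v''\in\mathcal V.
\]
The generators of $\cB(u)$ involve only $x_1,\ldots,x_{j-1}$, so $u_2\in\cB(u')$. If $u_1\in\cB(u)$, then $l<j$, and hence $u_1=x_lu_2/z\in\cB(u')$. Thus $u_1\in\cB(u')$ in every case.

It follows that the degree of $u_1$ in each initial segment of the variables is at least that of $u'$. Since $u_1=w/x^{v''}$ is not divisible by $z$, we get $v''([i])\le v'([i])$ for all $i$. The segment ending in $z$ shows that the inequality is strict for $i=j-1$. This contradicts the minimality of $v'$ and proves the claim.

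Now put $f(A)=\min\{v(A):v\in\mathcal V\}$. Given $A,B\subseteq[n]$, choose an order in which $A\cap B$ and $A\cup B$ are initial segments. With $v$ as in the claim,
\[
f(A\cap B)+f(A\cup B)=v(A)+v(B)\ge f(A)+f(B).
\]
So $f$ defines a polymatroidal ideal $J'\supseteq J$. By (P2) and the claim, all vertices of the convex hull of its bases lie in $\mathcal V$. Hence $J'$ is integral over $J$. It is integrally closed, being an intersection of powers of ideals of variables.
\end{proof}

\section{Gr\"obner Bases and Higher Syzygies for Stable Ideals}\label{sec:stable}

The theorems of this section concern nonzero proper stable ideals $I_1,\ldots,I_r$, with generators of arbitrary degrees. We first extend the Gr\"obner basis of \cite{HHV,KLS,LS} beyond the equigenerated case.

\begin{definition}
Let $\tau'$ be a monomial order on $\KK[\bT]$. Define a monomial order $\tau$ on $S[\bT]$ as follows. First compare weights, where $x_i$ has weight $1$ and $T_{k,u}$ has weight $\deg u$. If the weights agree, let $x^b\bT^\alpha$ exceed $x^c\bT^\beta$ when the last nonzero entry of $b-c$ is negative. If also $b=c$, use $\tau'$.
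\end{definition}

\begin{theorem}\label{thm:GB}
Let $\cG'$ be a homogeneous Gr\"obner basis of $\cK$ for $\tau'$. Let $\cG$ consist of one lift of each element of $\cG'$ and of the binomials
\[
\underline{x_iT_{k,u}}-wT_{k,u'},\qquad u\in G(I_k),\quad i<\max(u),
\]
where $x_iu=u'w$ is the decomposition \eqref{eq:EK} in $I_k$. Then $\cG$ is a Gr\"obner basis of $\cL$ for $\tau$, and
\[
\ini_\tau(\cL)=\ini_{\tau'}(\cK)S[\bT]+(x_iT_{k,u}: i<\max(u)).
\]
\end{theorem}

\begin{proof}
In each binomial $w\ne1$, so $x_{\max(u)}$ divides $w$ and the underlined term is initial. A lift of $g\in\cG'$ has initial term $\ini_{\tau'}(g)$, because among monomials of equal weight those in $\KK[\bT]$ are the largest.

It now suffices to show that the monomials $x^b\bT^\alpha$ divisible by none of these initial terms have distinct images in $\cR$. Let $ut^a$ be the image of $\bT^\alpha$. The monomials outside $\ini_{\tau'}(\cK)$ give a basis of $\cF$. Therefore $u\in G(I^a)$, and $ut^a$ determines $\alpha$. The binomials force $\max(u)\le\min(x^b)$. Uniqueness in \eqref{eq:EK} for the stable ideal $I^a$ shows that $x^but^a$ determines both $b$ and $ut^a$.
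\end{proof}

\begin{example}
No Gr\"obner basis of this shape exists in the generality of Theorem \ref{thm:main}, even for equigenerated monomial ideals. Take five distinct ideals $(x_i,x_j)$ with $1\le i<j\le4$. Then $\cL_1$ is generated by five binomials in disjoint pairs of $\bT$-variables, and $\cK$ vanishes in degrees $\le2$. For any monomial order, two of the five initial terms contain the same $x_i$. Write the two binomials as $\underline{x_iB}-x_jA$ and $\underline{x_iB'}-x_kA'$. Then $x_jAB'-x_kA'B$ lies in $\cL$, and neither of its terms is divisible by the initial term of an element of $\cL_1$ or $\cK$. In particular, the criterion of \cite{LS} does not apply to this collection.
\end{example}

\begin{notation}
We grade all rings and modules by the monomials in $x_1,\ldots,x_n,t_1,\ldots,t_r$. For $0\le c\le n$, let $\cR_c$ and $\cF_c$ be the multi-Rees algebra and the special fiber of the stable ideals $I_k\cap\KK[x_1,\ldots,x_c]$, omitting those that are zero. They are the parts of $\cR$ and $\cF$ in multidegrees not involving $x_{c+1},\ldots,x_n$. In particular, they are algebra retracts, and $\cR_0=\cF_0=\KK$.

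For a finitely generated graded $S[\bT]$-module $M$, let $\reg_\bT M$ be the largest $j-i$ such that $\Tor_i^{S[\bT]}(M,\KK)$ is nonzero in $\bT$-degree $j$. This number does not change if we omit variables that annihilate $M$. Thus $\reg_\bT\cF$ is the usual regularity of the standard graded $\KK$-algebra $\cF$.

For a finitely generated graded module $M$ over one of our algebras $A$, put
\[
\sP^A_M=\sum_{i,\mu}\dim_\KK\Tor_i^A(M,\KK)_\mu\,s^i\mu,\qquad \sP_A=\sP^A_\KK.
\]
The series $\sP_{\cF_c}$ is obtained from $\sP_\cF$ by setting $x_{c+1}=\cdots=x_n=0$. Finally, let $\pi_c=\prod_{j=1}^c(1+sx_j)$.
\end{notation}

Eisenbud and Ulrich conjectured an equality like the one in (a) for equigenerated $\fm$-primary ideals; see \cite{RTT}.

\begin{theorem}\label{thm:higher}
Let $I_1,\ldots,I_r$ be stable ideals.
\begin{enumerate}[(a)]
\item We have $\reg_\bT\cR=\reg_\bT\cF$.
\item The Poincar\'e series of $\cR$ is determined by that of $\cF$:
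\[
\sP_\cR=\frac{\pi_n\,\sP_\cF}{1-s\sum_{c=1}^{n-1}x_c\,\pi_{c-1}\bigl(\sP_\cF/\sP_{\cF_c}-1\bigr)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\fm_c=(x_1,\ldots,x_c)\cR_c$, and regard it as an $\cR$-module through the retraction $\cR\to\cR_c$. A monomial of $\fm I^a$ has a decomposition $uw$ as in \eqref{eq:EK} with $w\ne1$. If it is divisible by $x_n$, then so is $w$, and the monomial lies in $x_nI^a$. Hence setting $x_n=0$ gives an exact sequence
\begin{equation}\label{eq:retract}
0\longrightarrow x_n\cR\longrightarrow\fm_n\longrightarrow\fm_{n-1}\longrightarrow0.
\end{equation}

(a) We show by induction on $n$ that $\reg_\bT\fm_n\le\reg_\bT\cF=\reg_\bT\cR$. The case $n=0$ is trivial. Put $\rho=\reg_\bT\cF$. The Betti numbers of $\cF_{n-1}$ are those of $\cF$ in multidegrees not involving $x_n$. So induction gives $\reg_\bT\fm_{n-1}\le\reg_\bT\cF_{n-1}\le\rho$.

By \eqref{eq:retract} there is an exact sequence $0\to\fm_{n-1}\to\cR/x_n\cR\to\cF\to0$. As $x_n$ is a nonzerodivisor of $\bT$-degree zero, we get $\reg_\bT\cR=\reg_\bT\cR/x_n\cR\le\rho$. Now \eqref{eq:retract} gives $\reg_\bT\fm_n\le\rho$. Finally, the sequence $0\to\fm_n\to\cR\to\cF\to0$ gives $\rho\le\max\{\reg_\bT\cR,\rho-1\}$. Thus $\reg_\bT\cR=\rho$.

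(b) We use a theorem of Levin \cite[Theorem 1.1]{Lev}. For a surjection $A\to B=A/\fa$ of Noetherian local rings with residue field $\KK$, the following conditions are equivalent, and the map is then called \emph{large}:
\begin{enumerate}[(i)]
\item $\Tor^A(\KK,\KK)\to\Tor^B(\KK,\KK)$ is surjective;
\item $\sP^A_M=\sP^A_B\,\sP^B_M$ for every finitely generated $B$-module $M$;
\item the inclusion of $\fa$ in the maximal ideal of $A$ is injective on $\Tor^A(-,\KK)$.
\end{enumerate}
The theorem applies to our graded algebras by localization. The equality in (ii) then holds for the multigraded series as well, since the change of rings spectral sequence gives a coefficientwise inequality. Retractions are large by (i).

Let $\fM_c$ be the graded maximal ideal of $\cR_c$. We show by induction on $n$ that $\cR\to\cF$ is large and that
\begin{equation}\label{eq:mseries}
\sP^\cR_{\fm_n}=\sum_{c=1}^nx_c\,\sP_\cR/\sP_{\cR_c}.
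\end{equation}
Both statements are trivial for $n=0$. In \eqref{eq:retract}, the module $x_n\cR$ is free on a minimal generator of $\fm_n$. Therefore $\sP^\cR_{\fm_n}=x_n+\sP^\cR_{\fm_{n-1}}$, and $\fm_n\to\fm_{n-1}$ induces an isomorphism on $\Tor_i^\cR(-,\KK)$ for $i\ge1$. Since $\cR\to\cR_{n-1}$ is large,
\begin{equation}\label{eq:change}
\sP^\cR_M=(\sP_\cR/\sP_{\cR_{n-1}})\,\sP^{\cR_{n-1}}_M
\end{equation}
for every finitely generated graded $\cR_{n-1}$-module $M$. Taking $M=\fm_{n-1}$ and using induction proves \eqref{eq:mseries}.

By induction, $\fm_{n-1}\to\fM_{n-1}$ is injective on $\Tor^{\cR_{n-1}}(-,\KK)$. This says that Poincar\'e series over $\cR_{n-1}$ are additive on
\[
0\to\fm_{n-1}\to\fM_{n-1}\to\fM_{n-1}/\fm_{n-1}\to0.
\]
By \eqref{eq:change}, they are additive over $\cR$ too, so the same inclusion is injective on $\Tor^\cR(-,\KK)$. The composite $\fm_n\to\fm_{n-1}\to\fM_{n-1}$ is thus injective on $\Tor_i^\cR(-,\KK)$ for $i\ge1$. It factors through $\fm_n\to\fM_n$, which is therefore also injective on these modules. For $i=0$, injectivity holds because $x_1,\ldots,x_n$ are linearly independent modulo $\fM_n^2$. So $\cR\to\cF$ is large by (iii), and the induction is complete.

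By (ii), we have $\sP_\cR/\sP_\cF=\sP^\cR_\cF=1+s\,\sP^\cR_{\fm_n}$. We substitute \eqref{eq:mseries} and apply the result to each $\cR_c$, which gives
\[
\frac1{\sP_{\cF_c}}=\frac1{\sP_{\cR_c}}+s\sum_{j=1}^c\frac{x_j}{\sP_{\cR_j}}.
\]
Subtract the identity for $c-1$ from that for $c$, and multiply by $\pi_{c-1}$. Since $\pi_c-\pi_{c-1}=sx_c\pi_{c-1}$, we obtain
\[
\frac{\pi_c}{\sP_{\cR_c}}-\frac{\pi_{c-1}}{\sP_{\cR_{c-1}}}
=\frac{\pi_c}{\sP_{\cF_c}}-\frac{\pi_{c-1}}{\sP_{\cF_{c-1}}}-\frac{sx_c\pi_{c-1}}{\sP_{\cF_c}}.
\]
Sum over $c=1,\ldots,n$, multiply by $\sP_\cF$, and use $\pi_n=1+s\sum_{c=1}^nx_c\pi_{c-1}$. The result is
\[
\pi_n\,\sP_\cF/\sP_\cR=1-s\sum_{c=1}^nx_c\,\pi_{c-1}\bigl(\sP_\cF/\sP_{\cF_c}-1\bigr).
\]
The term with $c=n$ vanishes, and the formula follows.
\end{proof}

\begin{corollary}\label{cor:Koszul}
Let $I_1,\ldots,I_r$ be equigenerated stable ideals. Then $\cR(I_1\oplus\cdots\oplus I_r)$ is Koszul if and only if $\cF(I_1\oplus\cdots\oplus I_r)$ is Koszul.
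\end{corollary}

\begin{proof}
Let $I_k$ be generated in degree $d_k$. The standard grading is given by $\deg x_i=1$ and $\deg t_k=1-d_k$. One of these algebras is Koszul exactly when every term $s^i\mu$ of its Poincar\'e series satisfies $\deg\mu=i$. Series with this property form a ring, which is closed under inverting series with constant term $1$ and under setting variables $x_j$ to zero. If $\sP_\cF$ lies in this ring, then so does $\sP_\cR$ by Theorem \ref{thm:higher}(b). The converse holds because $\Tor^\cR(\KK,\KK)\to\Tor^\cF(\KK,\KK)$ is surjective.
\end{proof}

The proof of Theorem \ref{thm:higher} depends on the sequence \eqref{eq:retract}, which is not available for mixed collections. We do not know whether Corollary \ref{cor:Koszul} extends to them.

\begin{question}
Let each of $I_1,\ldots,I_r$ be equigenerated and stable, or linearly polymatroidal. If the special fiber is Koszul, must the multi-Rees algebra be Koszul?
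\end{question}

\end{document}
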